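\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\df}{def}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\dav}{\mathfrak D}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dS}{d_{\mathrm S}}
\newcommand{\dI}{d_{\mathrm I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
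\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\alph{enumi}}

\title[Domain splitting and domain invariance]{On domain splitting and domain invariance\\ for graph subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an unbounded $2\times2$ operator matrix with two complementary invariant graph subspaces, Makarov, Schmitz, and Seelmann
proved under a resolvent hypothesis that the domain splits along the graphs if and only if it is invariant for the angular
operators. They asked whether the two properties are independent in general. We show that they are, even for self-adjoint matrices
whose off-diagonal part has arbitrarily small relative bound. We replace the resolvent hypothesis by a dimension identity that
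always holds and by a criterion that also covers matrices with empty resolvent set. In the self-adjoint case, we find the exact
range of relative bounds in which each implication is valid. For subordinated spectra, the angular operator preserves the domain
whenever the relative bound is below $\sqrt3$, and this constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH=\cH_0\oplus\cH_1$ be a complex Hilbert space, and let
\begin{equation}\label{eq:B}
 B=\begin{pmatrix}A_0&W_1\\W_0&A_1\end{pmatrix}
  =\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix}+\begin{pmatrix}0&W_1\\W_0&0\end{pmatrix}=:A+V
\end{equation}
be an operator matrix with domain $\dav:=\Dom(A)\cap\Dom(V)$. Two bounded operators $X_0\colon\cH_0\to\cH_1$ and
$X_1\colon\cH_1\to\cH_0$, the \emph{angular operators}, determine the graph subspaces
\[
 \cG_0=\{f\oplus X_0f\mid f\in\cH_0\}\,,\qquad \cG_1=\{X_1g\oplus g\mid g\in\cH_1\}\,.
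\]
We assume that these are \emph{complementary}, $\cH=\cG_0\dotplus\cG_1$, and \emph{invariant},
$B(\dav\cap\cG_j)\subset\cG_j$ for $j=0,1$. If $B$ is bounded, this gives the block diagonalization
\begin{equation}\label{eq:diag}
 (I-Y)B(I-Y)^{-1}=A-YV\,,\qquad Y:=\begin{pmatrix}0&X_1\\X_0&0\end{pmatrix}.
\end{equation}
For unbounded $B$, the identity \eqref{eq:diag} holds precisely when the domain has both of the following properties, see
\cite[Proposition 3.3]{MSS16}:
\begin{itemize}
 \item[(S)] it \emph{splits}, that is, $\dav=(\dav\cap\cG_0)+(\dav\cap\cG_1)$;
 \item[(I)] it is \emph{invariant} for the angular operators, that is, $Y\dav\subset\dav$.
\end{itemize}

The main result of Makarov, Schmitz, and Seelmann \cite[Theorem 1]{MSS16} states that (S) and (I) are equivalent if $B$ and $A-YV$
are closed and their resolvent sets meet. It extends earlier results in \cite{AMM03,LT01,TW14,W11} and has been applied to minimax
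principles in \cite{See22}. That theorem lists a third condition, the invariance of the graphs for $(B-\lambda)^{-1}$. This is
equivalent to (S) whenever $B-\lambda$ is bijective \cite[Lemma 2.1]{MSS16}, so we do not treat it separately.

Two questions are left open in \cite{MSS16}: whether the two resolvent sets always meet, and whether (S) and (I) are logically
independent. The second was already raised for symmetric, diagonally dominant matrices in \cite{MSS13}. We know of no later
progress on either. In this paper we answer both and determine how far the equivalence extends.

We measure the failure of (S) and (I) by the numbers
\[
 \dS:=\dim\dav/\bigl((\dav\cap\cG_0)+(\dav\cap\cG_1)\bigr)\,,\qquad
 \dI:=\dim\dav/\{x\in\dav\mid Yx\in\dav\}\,.
\]
Thus, (S) means $\dS=0$, and (I) means $\dI=0$. For an operator $K$ on $\cH$, write $\nul K=\dim\Ker(K)$ and
$\df K=\dim\cH/\Ran(K)$. If both are finite, we call $K$ \emph{Fredholm} with index $\nul K-\df K$.

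\begin{introtheorem}\label{thm:main}
 Let $\cG_0$ and $\cG_1$ be complementary invariant graph subspaces for the matrix $B$ in \eqref{eq:B}.
 \begin{enumerate}
  \item For every $\lambda\in\C$ one has
        \begin{equation}\label{eq:index}
         \dI+\nul(A-YV-\lambda)+\df(B-\lambda)=\dS+\df(A-YV-\lambda)+\nul(B-\lambda)\,.
        \end{equation}
        If $B-\lambda$ is Fredholm, then any two of \textup{(S)}, \textup{(I)}, and the following condition imply the third:
        \begin{itemize}
         \item[\textup{(F)}] $A-YV-\lambda$ is Fredholm and has the same index as $B-\lambda$.
        \end{itemize}
  \item Let $\Gamma\subset\C$ be a connected set containing $0$ and $1$. Suppose that for each $\tau\in\Gamma$ the operator
        $I+\tau Y$ is bijective and
        \begin{equation}\label{eq:Mtau}
         A-M_\tau V\,,\qquad M_\tau:=(I+\tau Y)^{-1}(Y+\tau)\,,
        \end{equation}
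        is closed. Then $\dS=\dI$. In particular, \textup{(S)} and \textup{(I)} are equivalent.
 \end{enumerate}
\end{introtheorem}

The equivalence in \cite[Theorem 1]{MSS16} is the case of (a) in which all four nullities and deficiencies vanish. In (b), no
resolvent point is needed. At $\tau=0$ and $\tau=1$, the hypothesis says that $A-YV$ and $B$ are closed, and the common resolvent
point is replaced by closedness between these two values.

Our second result shows that some hypothesis is needed even in the self-adjoint case, and it locates the point at which each
implication breaks down.

\begin{introtheorem}\label{thm:sa}
 Consider matrices $B=A+V$ with complementary invariant graph subspaces such that $A$ and $B$ are self-adjoint on the same domain.
 Let $b_*$ be the $A$-bound of $V$.
 \begin{enumerate}
  \item If $\norm Yb_*<1$, then \textup{(S)} and \textup{(I)} are equivalent. If $\norm Yb_*=1$, then \textup{(I)} still implies
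        \textup{(S)}.
  \item For every $b>0$ there is an example with $b_*=b$ and $\norm Y=1/b$ in which \textup{(S)} holds and \textup{(I)} fails.
  \item For all $b,y>0$ with $by>1$ there is an example with $b_*\le b$ and $\norm Y\le y$ in which \textup{(I)} holds and
        \textup{(S)} fails.
 \end{enumerate}
 In \textup{(b)} and \textup{(c)}, the graphs can be taken orthogonal.
\end{introtheorem}

Hence, (S) and (I) are independent, and neither a small relative bound nor a small angle is enough to link them. There are
examples of both kinds in which $A-YV$ is closed and has empty resolvent set, see Remark \ref{rem:closed}. The first assertion of
(a) follows from \cite{MSS16} by a Neumann series and is listed to complete the picture.

Two further results improve the applications in \cite{MSS16}. By \cite[Corollary 5.2]{MSS16}, the equivalence holds if
$\max\{1,\norm Y\}b_*<1$ and $A$ is self-adjoint or $m$-accretive. For orthogonal graphs, and also for $\norm Y\le1$, we prove it
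for \emph{every} closed $A$, and we show that the inequality cannot be relaxed (Theorem \ref{thm:rel}). For self-adjoint matrices
with subordinated diagonal spectra, \cite[Theorem 6.1]{MSS16} gives (I) if $b_*<1$. We obtain it for $b_*<\sqrt3$ and give a
counterexample with $b_*=\sqrt3$ (Theorem \ref{thm:sub}).

The proof of Theorem \ref{thm:main}\,(b) applies the method of continuity to $I+\tau Y$ in the graph norm. Seelmann used the graph
norm to invert operators on a domain in \cite[Appendix A]{NTTV} and \cite{See22}, with a spectral radius estimate in place of a
deformation. Our counterexamples combine a diagonal operator with geometrically growing entries and functions of the bilateral
shift. This device is known from McIntosh's counterexample to Kato's square root problem, see \cite{Mc72} and its presentation in
\cite{AT98}. The constant $\sqrt3$ comes from a high energy version of the relative $\tan2\Theta$ theorem of
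\cite{MoSe06,GKMV13}.

The paper is arranged as follows. Section \ref{sec:pre} recalls the Riccati equation, and Section \ref{sec:main} contains the
proof of Theorem \ref{thm:main}. Section \ref{sec:rel} treats relatively bounded perturbations and proves Theorem
\ref{thm:sa}\,(a). The counterexamples are constructed in Section \ref{sec:ex}. Section \ref{sec:sub} deals with subordinated
spectra.

We use the following notation. Dimensions are algebraic and take values in $\{0,1,\dots,\infty\}$. The orthogonal projection onto
$\cH_j$ is $P_j$, and $J:=P_0-P_1$. For a projection $P$ we write $P^\perp=I-P$. The spectral measure of a self-adjoint operator
$K$ is $\EE_K$, and $\T$ is the unit circle. The \emph{$A$-bound} of an operator $H$ with $\Dom(H)\supset\Dom(A)$ is the infimum
of all $b$ such that, for some $a$, one has $\norm{Hx}\le a\norm x+b\norm{Ax}$ on $\Dom(A)$. If it is finite, $H$ is
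\emph{$A$-bounded}.

\section{Invariant graph subspaces}\label{sec:pre}

Write $\dav=\dav_0\oplus\dav_1$ with $\dav_j\subset\cH_j$, and set
\[
 \cD:=\{x\in\dav\mid Yx\in\dav\}\,,\qquad C:=A-YV\quad\text{on }\dav\,.
\]
The following facts are taken from \cite[Sections 2 and 3]{MSS16}. We include the short proof.

\begin{lemma}\label{lem:basic}
 Let $X_0$ and $X_1$ be arbitrary bounded operators.
 \begin{enumerate}
  \item The graphs are complementary if and only if $I+Y$, or equivalently $I-Y$, is bijective.
  \item One has $(\dav\cap\cG_0)+(\dav\cap\cG_1)=(I+Y)\cD$ and $\dS=\dim\dav/(I\pm Y)\cD$.
  \item Both graphs are invariant for $B$ if and only if
        \begin{equation}\label{eq:Ric}
         AYx-YAx-YVYx+Vx=0\quad\text{for}\quad x\in\cD\,.
        \end{equation}
 \end{enumerate}

 \begin{proof}
  The operator $I+Y$ maps $\cH_j$ bijectively onto $\cG_j$, and $J(I+Y)J=I-Y$. This gives (a). Since $Y$ is off-diagonal, we have
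  $\cD=\cD_0\oplus\cD_1$ with $\cD_j\subset\cH_j$, and $\dav\cap\cG_j=(I+Y)\cD_j$. As $J$ preserves $\dav$ and $\cD$, (b) follows.

  For $x\in\cD_j$, the components of $B(I+Y)x$ in $\cH_j$ and $\cH_{1-j}$ are $(A+VY)x$ and $(AY+V)x$. The vector lies in $\cG_j$
  exactly when $Y$ maps the first component to the second, which is \eqref{eq:Ric}.
 \end{proof}
\end{lemma}

\begin{hypothesis}\label{hyp}
 The operator $B=A+V$ is as in \eqref{eq:B}, and the graphs $\cG_0$ and $\cG_1$ are complementary and invariant for $B$.
\end{hypothesis}

Under this hypothesis, \eqref{eq:Ric} reads $CYx=YAx-Vx$. Multiplying by $\tau\in\C$ and adding $Cx=Ax-YVx$ gives
\begin{equation}\label{eq:pencil}
 C(I+\tau Y)x=(I+\tau Y)Ax-(Y+\tau)Vx\quad\text{for}\quad x\in\cD\,.
\end{equation}
The case $\tau=-1$ is the relation used in \cite{MSS16},
\begin{equation}\label{eq:inter}
 C(I-Y)x=(I-Y)Bx\quad\text{for}\quad x\in\cD\,.
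\end{equation}
If (S) and (I) both hold, then $(I-Y)\cD=\cD=\dav$, and \eqref{eq:inter} becomes \eqref{eq:diag}.

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Part (a) rests on an elementary count of dimensions.

\begin{lemma}\label{lem:count}
 Let $K\colon\dav\to\cH$ be linear, and let $\cE$ be a linear subspace of $\dav$. Then
 \[
  \nul(K|_\cE)+\dim\dav/\cE+\df K=\nul K+\df(K|_\cE)\,.
 \]

 \begin{proof}
  The sequence
  \[
   0\to\Ker(K|_\cE)\to\Ker(K)\to\dav/\cE\to\cH/K\cE\to\cH/K\dav\to0
  \]
  is exact, where the map $\dav/\cE\to\cH/K\cE$ is induced by $K$ and the others are the natural ones. Each side of the claimed
  identity equals the sum of the ranks of the four inner maps.
 \end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(a)}]
 By \eqref{eq:inter}, the operators $(B-\lambda)|_\cD$ and $(C-\lambda)|_{(I-Y)\cD}$ are similar. Let $n$ and $d$ be their common
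 nullity and deficiency. Lemmas \ref{lem:count} and \ref{lem:basic}\,(b) give
 \begin{align*}
  n+\dI+\df(B-\lambda)&=\nul(B-\lambda)+d\,,\\
  n+\dS+\df(C-\lambda)&=\nul(C-\lambda)+d\,.
 \end{align*}
 Add $\nul(C-\lambda)$ to the first identity and $\nul(B-\lambda)$ to the second. The right-hand sides then agree, and
 \eqref{eq:index} follows if $n<\infty$. If $n=\infty$, then both nullities in \eqref{eq:index} are infinite, and the identity
 holds trivially.

 Now let $B-\lambda$ be Fredholm. Under (F), the identity \eqref{eq:index} gives $\dS=\dI$. Under (S) and (I), the operators $B$
 and $C$ are similar by \eqref{eq:diag}, so (F) holds.
\end{proof}

\begin{remark}
 Condition (F) is stable under relatively compact perturbations. For instance, if $B$ is closed, $B-\lambda$ is Fredholm, and $V$
 is $B$-compact, then (F) holds for every $Y$, because $C=B-(I+Y)V$.
\end{remark}

For part (b), we use \eqref{eq:pencil} for all $\tau\in\Gamma$.

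\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(b)}]
 Since $M_1=I$, the operator $A-V=JBJ$ is closed, and so is $B$. Equip $\dav$ with the graph norm $\norm\cdot_\dav$ of $B$. By the
 closed graph theorem, $A-V$ is bounded from $\dav$ to $\cH$, and hence so are $A$ and $V$. For $\tau\in\Gamma$, the open mapping
 theorem then shows that the graph norm of the closed operator $A-M_\tau V$ is equivalent to $\norm\cdot_\dav$. This applies in
 particular to $C=A-M_0V$. Below, $c,c',\dots$ are constants that may depend on $\tau$.

 For $x\in\cD$, the Riccati equation yields
 \[
  \norm{Yx}_\dav\le c\bigl(\norm{CYx}+\norm{Yx}\bigr)=c\bigl(\norm{YAx-Vx}+\norm{Yx}\bigr)\le c'\norm x_\dav\,.
 \]
 Therefore, $\cD$ is closed in $\dav$, and
 \[
  L_\tau:=(I+\tau Y)|_\cD\colon\cD\to\dav
 \]
 is a norm continuous family of bounded operators between Banach spaces.

 For $\tau\in\Gamma$ and $x\in\cD$, equation \eqref{eq:pencil} says that $(A-M_\tau V)x=(I+\tau Y)^{-1}CL_\tau x$. Consequently,
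 \[
  \norm x_\dav\le c\bigl(\norm{(A-M_\tau V)x}+\norm x\bigr)\le c'\bigl(\norm{CL_\tau x}+\norm{L_\tau x}\bigr)
  \le c''\norm{L_\tau x}_\dav\,.
 \]
 Thus, $L_\tau$ is injective with closed range. The index of semi-Fredholm operators is locally constant
 \cite[Theorem IV.5.17]{Kato66}, so $\dim\dav/\Ran(L_\tau)$ is constant on the connected set $\Gamma$. It equals $\dI$ for
 $\tau=0$ and $\dS$ for $\tau=1$.
\end{proof}

\section{Relatively bounded perturbations}\label{sec:rel}

We first apply Theorem \ref{thm:main}\,(b) to an arbitrary closed diagonal part. Note that the graphs are orthogonal if and only
if $Y^*=-Y$.

\begin{theorem}\label{thm:rel}
 In addition to Hypothesis \ref{hyp}, let $A$ be closed, and let $V$ be $A$-bounded with $A$-bound $b_*$. Suppose that the graphs
 are orthogonal or that $\norm Y\le1$. If
 \[
  \max\{1,\norm Y\}\,b_*<1\,,
 \]
 then $\dS=\dI$, so that \textup{(S)} and \textup{(I)} are equivalent.

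 Conversely, let $b,y>0$ satisfy $\max\{1,y\}\,b\ge1$. Then there is an example with self-adjoint $A$, symmetric $V$, orthogonal
 graphs, $b_*\le b$, and $\norm Y\le y$ in which exactly one of \textup{(S)} and \textup{(I)} holds.

 \begin{proof}
  Let $\tau\in[0,1]$. In both cases $I+\tau Y$ is bijective, where for $\tau=1$ we use Lemma \ref{lem:basic}\,(a). If $Y^*=-Y$,
  then $M_\tau$ is normal and $M_\tau^*M_\tau=g_\tau(Y^*Y)$, with
  \begin{equation}\label{eq:g}
   g_\tau(r)=\frac{r+\tau^2}{1+\tau^2r}=1+\frac{1-\tau^2}{1+\tau^2r}\,(r-1)\,,\qquad r\ge0\,.
  \end{equation}
  This number lies between $1$ and $r$. If $\norm Y\le1$, then
  \[
   \norm{(Y+\tau)x}^2-\norm{(I+\tau Y)x}^2=(1-\tau^2)\bigl(\norm{Yx}^2-\norm x^2\bigr)\le0\,.
  \]
  In either case, $\norm{M_\tau}\le\max\{1,\norm Y\}$. Hence, $M_\tau V$ has $A$-bound less than $1$, and $A-M_\tau V$ is closed
  by \cite[Theorem IV.1.1]{Kato66}. Theorem \ref{thm:main}\,(b) applies with $\Gamma=[0,1]$.

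  The converse statement is proved in Example \ref{ex:S} for $by\ge1$ and in Example \ref{ex:one} for $b\ge1$.
 \end{proof}
\end{theorem}

\begin{remark}
 The same argument covers off-diagonally dominant matrices. Let $V$ be closed, let $A$ be $V$-bounded with $V$-bound $a_*$, and let
 $Y=-Y^*$ be bijective. By \eqref{eq:g}, we have $\norm{M_\tau^{-1}}\le\max\{1,\norm{Y^{-1}}\}$. Since
 $A-M_\tau V=-M_\tau(V-M_\tau^{-1}A)$, it follows that $\dS=\dI$ whenever $\max\{1,\norm{Y^{-1}}\}\,a_*<1$.
\end{remark}

\begin{remark}
 For a general closed $A$, some restriction on $Y$ is needed even if $V=0$. Let $E\subset\T$ be a half circle, and let $H^2$ be
 the Hardy space. On $L^2(\T)=L^2(E)\oplus L^2(\T\setminus E)$ define
 \[
  N(f|_E\oplus g):=0\oplus f|_{\T\setminus E}\,,\qquad f\in H^2\,,\quad g\in L^2(\T\setminus E)\,.
 \]
 A nonzero function in $H^2$ cannot vanish on an arc, so $N$ is well defined and has dense domain. It is closed because $H^2$ is.
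 Take $B=A=N\oplus N$, and let $X_0=X_1$ be multiplication by $2z$. Then (I) and \eqref{eq:Ric} hold, and the graphs are
 complementary since $1-4z^2\ne0$ on $\T$. If $1\oplus0$ were in $(I+Y)\dav$, some $f\in H^2$ would satisfy $(1-4z^2)f=1$ on $E$,
 and hence in the unit disc. This is impossible at $z=1/2$, so (S) fails.
\end{remark}

We turn to the self-adjoint case. If $A$ is self-adjoint and $H$ is $A$-bounded, then
\begin{equation}\label{eq:bound}
 \text{the $A$-bound of $H$ equals }\lim_{t\to\infty}\norm{H(A-it)^{-1}}\,.
\end{equation}
Indeed, the $A$-bound is at most $\norm{H(A-it)^{-1}}$ for every $t>0$, and an estimate $\norm{Hx}\le a\norm x+b\norm{Ax}$ implies
$\norm{H(A-it)^{-1}}\le a/t+b$.

If $A$ and $B$ are self-adjoint on the same domain, then $V$ is symmetric on $\dav$, and it is $A$-bounded by the closed graph
theorem. The $A$-bound of $YV$ is at most $\norm Yb_*$, so the next result contains Theorem \ref{thm:sa}\,(a).

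\begin{proposition}\label{prop:kappa}
 In addition to Hypothesis \ref{hyp}, let $A$ and $B$ be self-adjoint on the same domain, and let $\kappa$ be the $A$-bound of
 $YV$. If $\kappa<1$, then \textup{(S)} and \textup{(I)} are equivalent. If $\kappa=1$, then \textup{(I)} implies \textup{(S)}.

 \begin{proof}
  For $t\ge1$, set $N_t:=(C-it)(A-it)^{-1}=I-YV(A-it)^{-1}$. By Theorem \ref{thm:main}\,(a), it suffices to find $t$ such that
  $N_t$ is bijective. If $\kappa<1$, every large $t$ will do by \eqref{eq:bound}.

  Let $\kappa=1$, and assume (I). By the closed graph theorem, $Y$ is bounded on $\dav$ in the graph norm. Put
  \[
   G_t:=(A-it)(I-Y)(B-it)^{-1}(I-Y)^{-1}\,.
  \]
  Then $N_tG_t=I$ by \eqref{eq:inter}. The operators $(B-it)^{-1}\colon\cH\to\dav$ and $t(B-it)^{-1}\colon\cH\to\cH$ are bounded
  uniformly in $t\ge1$. Hence, $c:=\sup_{t\ge1}\norm{G_t}$ is finite.

  Fix $\varepsilon>0$ with $c\varepsilon<1$, and choose $t$ with $\norm{YV(A-it)^{-1}}<1+\varepsilon$. Then both
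  $N_t+\varepsilon$ and $(N_t+\varepsilon)G_t=I+\varepsilon G_t$ are bijective. It follows that $G_t$ is bijective, and so is
  $N_t$.
 \end{proof}
\end{proposition}

\section{Counterexamples. The proof of Theorem \ref{thm:sa}}\label{sec:ex}

Let $q>1$, and let $(e_n)$ be the standard basis of $\ell^2(\Z)$. Define the unitary operator $U$ and the positive self-adjoint
operator $\Lambda$ by
\[
 Ue_n=e_{n+1}\,,\qquad\Lambda e_n=q^ne_n\,,\qquad\dd:=\Dom(\Lambda)\,.
\]
Recall that $\norm{m(U)}=\max_\T\abs m$ for continuous $m$. Let $\Omega:=\{z\in\C\mid1\le\abs z\le q\}$.

\begin{lemma}\label{lem:model}
 \begin{enumerate}
  \item If $m$ is holomorphic near $\Omega$, then $m(U)\dd\subset\dd$ and $\Lambda m(U)=m(qU)\Lambda$ on $\dd$.
  \item If, in addition, $m(z_0)=0$ for some $z_0$ with $1<\abs{z_0}\le q$, then $e_0\notin m(U)\dd$.
  \item If $m$ is continuous with $\Re m>0$ on $\T$ and $m(U)\Lambda$ is symmetric, then $m(U)\Lambda$ is self-adjoint and
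        nonnegative.
 \end{enumerate}

 \begin{proof}
  (a). The Laurent coefficients of $m$ satisfy $\sum_k\abs{m_k}(1+q^k)<\infty$. Since $\Lambda U^k=q^kU^k\Lambda$ and $\Lambda$ is
  closed, the claim follows.

  (b). For $f\in\dd$, the series $\hat f(z):=\sum_nf_nz^n$ converges absolutely for $1<\abs z<q$. In fact, by the
  Cauchy--Schwarz inequality,
  \[
   \sum_n\abs{f_nz^n}\le\norm f\,(\abs z^2-1)^{-1/2}+\norm{\Lambda f}\,(1-\abs z^2/q^2)^{-1/2}\,.
  \]
  In particular, $\hat f(rz_0)=O((1-r)^{-1/2})$ as $r\uparrow1$. If $m(U)f=e_0$, then $m\hat f=1$. This is impossible because
  $m(rz_0)=O(1-r)$.

  (c). For large $M>0$ we have $\max_\T\abs{m-M}<M$. Thus, $m(U)\Lambda=M\Lambda+H$ with a symmetric $H$ such that
  $\norm{Hf}\le\beta\norm{M\Lambda f}$ for some $\beta<1$. Apply the Kato--Rellich theorem and its lower bound
  \cite[Theorems V.4.3 and V.4.11]{Kato66}.
 \end{proof}
\end{lemma}

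We call $m$ the \emph{symbol} of $m(U)\Lambda$. If two symbols satisfy $\abs{m_1}\le b\abs{m_2}$ on $\T$, then
$\norm{m_1(U)\Lambda f}\le b\norm{m_2(U)\Lambda f}$ for $f\in\dd$.

In the examples, $\cH_0=\cH_1=\ell^2(\Z)$, all entries of $B$ are defined on $\dd$, and
\[
 X_0=X\,,\qquad X_1=-X
\]
with a bounded self-adjoint $X$. The graphs are then orthogonal complements of each other, and $\norm Y=\norm X$. We shall use
the following consequence of Lemma \ref{lem:model}.

\begin{lemma}\label{lem:InotS}
 Let $X=\chi(U)$, where $\chi$ is a Laurent polynomial that is real on $\T$. If $\chi(z_0)=i$ for some $z_0$ with
 $1<\abs{z_0}\le q$, then \textup{(I)} holds and \textup{(S)} fails.

 \begin{proof}
  Lemma \ref{lem:model}\,(a) gives (I). Under (S), there would be $f,g\in\dd$ with $(I+Y)(f\oplus g)=e_0\oplus0$. Then $g=-Xf$ and
  $(I+X^2)f=e_0$, which contradicts Lemma \ref{lem:model}\,(b) for $m=1+\chi^2$.
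 \end{proof}
\end{lemma}

\begin{example}[Proof of Theorem \ref{thm:sa}\,(b)]\label{ex:S}
 Given $b>0$, choose $q$ so large that $p:=q+q^{-1}-2\ge4/b^2$. Set
 \[
  \varphi(z):=\frac bp\bigl(q+q^{-1}-z-z^{-1}\bigr)\,,\qquad\Phi:=\varphi(U)\,,\qquad X:=\Phi^{-1}\,.
 \]
 On $\T$, the function $\varphi$ is real with minimum $b$, so $\norm X=1/b$. Since $\varphi(q)=0$, Lemma \ref{lem:model}\,(b)
 shows that $Xe_0\notin\dd$. Thus, (I) fails.

 Define
 \[
  T:=\begin{pmatrix}\Phi&-I\\I&\Phi\end{pmatrix},\qquad
  B:=T(\Lambda\oplus\Lambda)T^*=
  \begin{pmatrix}\Lambda+\Phi\Lambda\Phi&\Phi\Lambda-\Lambda\Phi\\ \Lambda\Phi-\Phi\Lambda&\Lambda+\Phi\Lambda\Phi\end{pmatrix}.
 \]
 We have $\Re\varphi>0$ on $\Omega\setminus\{q\}$, so $1+\varphi^2$ has no zero in $\Omega$. Since
 $T^*T=TT^*=(I+\Phi^2)\oplus(I+\Phi^2)$, Lemma \ref{lem:model}\,(a) shows that $T$, $T^*$, and their inverses preserve
 $\dav=\dd\oplus\dd$. Hence, $B$ is self-adjoint on $\dav$. Moreover, $T\cH_j=\cG_j$, and $T^{-1}BT=(\Lambda\oplus\Lambda)T^*T$
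 is block diagonal. Therefore, the graphs are invariant and (S) holds.

 The diagonal entries of $B$ have the symbol $1+\varphi(z)\varphi(qz)$, and the off-diagonal ones have the symbols
 $\pm(\varphi(z)-\varphi(qz))$. For $z=e^{it}$,
 \[
  \varphi(qz)=\frac bp\Bigl((q+q^{-1})(1-\cos t)-i(q-q^{-1})\sin t\Bigr)\,.
 \]
 It follows that $\Re\bigl(1+\varphi(z)\varphi(qz)\bigr)\ge1+b^2(1-\cos t)$, so $A$ is self-adjoint by Lemma
 \ref{lem:model}\,(c). Using $(q-q^{-1})^2=p(p+4)$ and $\sin^2t\le2(1-\cos t)$, we also get
 \begin{align*}
  \abs{\varphi(z)-\varphi(qz)}^2&=b^2\bigl(1+4p^{-1}\sin^2t\bigr)\\
  &\le b^2\bigl(1+2b^2(1-\cos t)\bigr)\le b^2\abs{1+\varphi(z)\varphi(qz)}^2\,.
 \end{align*}
 Hence, $b_*\le b$. Theorem \ref{thm:sa}\,(a) excludes $b_*<b$.
\end{example}

\begin{example}[Proof of Theorem \ref{thm:sa}\,(c)]\label{ex:I}
 Given $b,y>0$ with $by>1$, fix $\xi\in(1/b,y)$. Set
 \[
  \gamma:=q^{1/2}+q^{-1/2}\,,\qquad\delta:=q^{1/2}-q^{-1/2}\,,\qquad c:=\bigl(\xi^2\gamma^{-2}+\delta^{-2}\bigr)^{1/2}\,,
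 \]
 and let
 \[
  \chi(z):=\xi+c(z+z^{-1})\,,\qquad X:=\chi(U)\,,\qquad H:=\gamma^{-2}\bigl(X\Lambda+\Lambda X+\xi\delta^2\Lambda\bigr)\,.
 \]
 Consider the symmetric matrix
 \[
  B:=\begin{pmatrix}-H&\Lambda\\ \Lambda&H\end{pmatrix}.
 \]

 \emph{Invariance of the graphs.} The symbol of $H$ is $\alpha:=\gamma^{-2}(\sigma+\xi\delta^2)$, where
 $\sigma(z):=\chi(z)+\chi(qz)$. With $w=q^{1/2}z$ we have
 \[
  \sigma(z)=2\xi+c\gamma(w+w^{-1})\,,\qquad\chi(qz)-\chi(z)=c\delta(w-w^{-1})\,.
 \]
 Since $\gamma^2-\delta^2=4$ and $c^2\delta^2=1+\xi^2\delta^2\gamma^{-2}$, this gives
 \[
  4\chi(z)\chi(qz)=\sigma^2-\delta^2\gamma^{-2}(\sigma-2\xi)^2+4c^2\delta^2=4\gamma^{-2}\sigma(\sigma+\xi\delta^2)+4\,,
 \]
 that is,
 \begin{equation}\label{eq:symbol}
  \alpha(z)\sigma(z)=\chi(z)\chi(qz)-1\,.
 \end{equation}
 By Lemma \ref{lem:model}\,(a), this means that $HX+XH-X\Lambda X+\Lambda=0$ on $\dd$. Both components of the Riccati equation
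 \eqref{eq:Ric} reduce to this identity, so the graphs are invariant.

 \emph{The domain properties.} By the choice of $c$, there is $t\in\R$ with $\cos t=-\xi/(c\gamma)$ and $\sin t=1/(c\delta)$. Then
 \[
  \chi(q^{1/2}e^{it})=\xi+c\gamma\cos t+ic\delta\sin t=i\,.
 \]
 By Lemma \ref{lem:InotS}, (I) holds and (S) fails.

 \emph{Self-adjointness and the bounds.} With $\xi':=\xi(1-2\gamma^{-2})$ we have
 \[
  \alpha(z)-\xi'=c\gamma^{-2}\bigl((1+q)z+(1+q^{-1})z^{-1}\bigr)\,,
 \]
 so $\abs{\alpha-\xi'}\le c$ on $\T$. As $q\to\infty$, we have $c\to0$ and $\xi'\to\xi$. Choose $q$ such that $\xi'-c\ge1/b$ and
 $\xi+2c\le y$. Then $A$ is self-adjoint by Lemma \ref{lem:model}\,(c), $b_*\le(\xi'-c)^{-1}\le b$, and $\norm Y=\xi+2c\le y$.
 Finally, the operator
 \[
  B':=\begin{pmatrix}-\xi'\Lambda&\Lambda\\ \Lambda&\xi'\Lambda\end{pmatrix}
 \]
 is self-adjoint on $\dav$, and $\norm{(B-B')x}\le c\,(1+\xi'^2)^{-1/2}\norm{B'x}$. Since $c<\xi'$, the Kato--Rellich theorem
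 shows that $B$ is self-adjoint.
\end{example}

This completes the proof of Theorem \ref{thm:sa}.

\begin{remark}\label{rem:closed}
 The failure of the equivalence is not caused by a lack of closedness. In Example \ref{ex:I}, the entries of $C=A-YV$ have the
 symbols $\pm(\chi-\alpha)$. These do not vanish on $\T$, because $(\chi-\alpha)\sigma=1+\chi^2$ by \eqref{eq:symbol}. Hence, $C$
 is closed.

 In Example \ref{ex:S}, subtract a small positive constant from $\varphi$, so that its zero moves from $q$ into $(1,q)$. The
 conditions $1+\varphi^2\ne0$ on $\Omega$, and $\varphi>0$ and $\Re(1+\varphi(z)\varphi(qz))>0$ on $\T$, persist. Thus, $A$ and $B$
 remain self-adjoint, (S) holds, and (I) fails. The entries of $C$ have the symbol $(\varphi(z)+1/\varphi(z))\varphi(qz)$, which
 now has no zero on $\T$. Again, $C$ is closed.

 In both cases, Theorem \ref{thm:main}\,(a) shows that no nonreal number lies in the resolvent set of $C$. Since that set is
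 open, it is empty.
\end{remark}

The last example finishes the proof of Theorem \ref{thm:rel}.

\begin{example}\label{ex:one}
 Let $\chi(z):=(z+z^{-1})/(q-q^{-1})$ and $X:=\chi(U)$, and define on $\dd\oplus\dd$ the symmetric matrix
 \[
  B:=(I+Y)(\Lambda\oplus\Lambda)(I-Y)=
  \begin{pmatrix}\Lambda+X\Lambda X&\Lambda X-X\Lambda\\X\Lambda-\Lambda X&\Lambda+X\Lambda X\end{pmatrix}.
 \]
 Since $\chi(iq)=i$, Lemma \ref{lem:InotS} shows that (I) holds and (S) fails. The graphs are invariant because
 $B(I+Y)=(I+Y)(\Lambda\oplus\Lambda)(I-Y^2)$ on $\dav$ and $I-Y^2$ is block diagonal.

 For $z\in\T$, put $u=\chi(z)\in\R$ and $v=\chi(qz)$. Then $2\Re v=(q+q^{-1})u$ and $\abs v^2=1+u^2$. The diagonal entries of $B$
 have the symbol $1+uv$, whose real part is at least $1$. Hence, $A$ is self-adjoint. The off-diagonal symbols are $\pm(u-v)$, and
 \[
  \abs{1+uv}^2-\abs{u-v}^2=(1-u^2)(1-\abs v^2)+4u\Re v=u^2\bigl(u^2-1+2q+2q^{-1}\bigr)\ge0\,.
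 \]
 Thus, $b_*\le1$, while $\norm Y=2/(q-q^{-1})$ is arbitrarily small for large $q$.
\end{example}

\section{Self-adjoint matrices with subordinated spectra}\label{sec:sub}

In this section, $A$ and $B=A+V$ are self-adjoint on the same domain, and
\begin{equation}\label{eq:subord}
 A_0\le\mu\le A_1\quad\text{for some}\quad\mu\in\R\,.
\end{equation}
Then $W_0$ can be replaced by $W_1^*$ without changing $B$. By \cite[Theorem 6.1\,(a)]{MSS16}, which builds on \cite{LT01}, the
subspace
\[
 \cL:=\Ran\EE_B\bigl((-\infty,\mu)\bigr)\oplus\bigl(\Ker(B-\mu)\cap\cH_0\bigr)
\]
reduces $B$ and is the graph of a contraction $X\colon\cH_0\to\cH_1$. Thus, Hypothesis \ref{hyp} and (S) hold with $\cG_0=\cL$,
$\cG_1=\cL^\perp$, $X_0=X$, and $X_1=-X^*$. The question is whether (I) holds.

\begin{theorem}\label{thm:sub}
 In the situation just described, let $b_*$ be the $A$-bound of $V$.
 \begin{enumerate}
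  \item If $b_*<\sqrt3$, then \textup{(I)} holds. Consequently, $Y$ satisfies \eqref{eq:Ric} on all of $\Dom(A)$, and $B$ has the
        block diagonalization \eqref{eq:diag}.
  \item There is an example with $b_*=\sqrt3$ in which \textup{(I)} fails.
 \end{enumerate}
\end{theorem}

For $b_*\ge1$, the self-adjointness of $B$ on $\Dom(A)$ is an assumption, as it is in \cite[Theorem 6.1\,(a)]{MSS16}. We may and
do take $\mu=0$.

We need the relative $\tan2\Theta$ theorem in the following form. It is the special case of \cite[Theorems 2.4 and 3.1]{GKMV13} in
which the form sum is an operator sum; see also \cite{MoSe06}.

\begin{proposition}\label{prop:tan}
 Let $A$ and $B=A+V$ be self-adjoint on the same domain. Suppose that $A_0\le-s$ and $A_1\ge s$ for some $s>0$, and that
 $\abs{\langle Vx,x\rangle}\le b\langle\abs Ax,x\rangle$ for $x\in\dav$. Then $(-s,s)$ lies in the resolvent set of $B$, and
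 \[
  \norm{\EE_B((-\infty,0))-P_0}\le\sin\bigl(\tfrac12\arctan b\bigr)\,.
 \]
\end{proposition}

The relative bound $b_*$ does not control $\norm Y$, but it does control $Y$ at high energies. To make this precise, call a
bounded sequence $(x_n)$ in $\cH$ \emph{escaping} if $(A-i)^{-1}x_n\to0$. This is equivalent to $(B-i)^{-1}x_n\to0$, since
$(B-i)^{-1}=G^*(A-i)^{-1}$ with the bounded bijection $G=(A+i)(B+i)^{-1}$.

\begin{lemma}\label{lem:high}
 Under \eqref{eq:subord}, every escaping sequence satisfies
 \[
  \limsup_n\norm{Yx_n}\le\tan\bigl(\tfrac12\arctan b_*\bigr)\limsup_n\norm{x_n}\,.
 \]

 \begin{proof}
  Let $P$ be the orthogonal projection onto $\cL$.

  {\it Step 1.} Fix $b>b_*$. For sufficiently large $s>0$ we have $\norm{Vx}\le b\norm{(\abs A+s)x}$ on $\dav$. Applying
  \cite[Theorem V.4.11]{Kato66} to $b'(\abs A+s)\pm V$ and letting $b'\downarrow b$, we get
  $\abs{\langle Vx,x\rangle}\le b\langle(\abs A+s)x,x\rangle$. Since $\abs{A-sJ}=\abs A+s$, Proposition \ref{prop:tan} applies to
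  $B_s:=B-sJ$. Thus, $\abs{B_s}\ge s$, and $Q:=\EE_{B_s}((-\infty,0))$ satisfies
  \begin{equation}\label{eq:Q}
   \norm{Q-P_0}\le\sin\bigl(\tfrac12\arctan b\bigr)\,.
  \end{equation}

  {\it Step 2.} We show that $(P-Q)x_n\to0$ for every escaping sequence. For $x\in\dav$ and $t\ge0$, let
  \[
   F(t):=e^{-t\abs{B_s}}Q^\perp Pe^{-t\abs B}x\,.
  \]
  We have $\abs{B_s}=B_s$ on $\Ran(Q^\perp)$ and $\abs B=-B$ on $\cL$. Therefore,
  \[
   F'(t)=e^{-t\abs{B_s}}Q^\perp(B-B_s)Pe^{-t\abs B}x=s\,e^{-t\abs{B_s}}Q^\perp JPe^{-t\abs B}x\,.
  \]
  Since $F(t)\to0$ as $t\to\infty$, integration gives
  \[
   \norm{Q^\perp Px}\le s\int_0^\infty e^{-st}\norm{e^{-t\abs B}x}\,dt\,.
  \]
  This extends to all $x\in\cH$ by continuity. With both signs reversed, the same argument gives the same bound for
  $\norm{QP^\perp x}$. For $t>0$ the operator $e^{-t\abs B}(B-i)$ is bounded, so $e^{-t\abs B}x_n\to0$. As
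  $P-Q=Q^\perp P-QP^\perp$, the claim follows by dominated convergence.

  {\it Step 3.} Put $D:=P-P_0$ and $\vartheta:=\frac12\arctan b_*$. By \eqref{eq:Q} and Step 2, letting $b\downarrow b_*$, every
  escaping sequence satisfies
  \[
   \limsup_n\norm{Dx_n}\le\sin\vartheta\,\limsup_n\norm{x_n}\,.
  \]
  The projection $P$ commutes with $B$, and $P_0$ commutes with $A$. Hence, $(Dx_n)$ is again escaping, and the estimate can be
  iterated. The explicit form of the projection onto a graph gives
  \[
   D^2=P_0P^\perp P_0+P_1PP_1=Y^*Y(I+Y^*Y)^{-1}\,.
  \]
  Thus, $\norm D^2\le1/2$ and $\norm{Yx}^2=\sum_{k\ge1}\norm{D^kx}^2$. The series is dominated by a geometric one, so
  \[
   \limsup_n\norm{Yx_n}^2\le\sum_{k\ge1}\sin^{2k}\vartheta\;\limsup_n\norm{x_n}^2=\tan^2\vartheta\;\limsup_n\norm{x_n}^2\,.
   \qedhere
  \]
 \end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
 (a). Let $\norm{u_n}=1$ and $t_n\to\infty$, and put $x_n:=V(A-it_n)^{-1}u_n$. By \eqref{eq:bound}, we have
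 $\limsup_n\norm{x_n}\le b_*$. Since $V$ is symmetric,
 \[
  (A-i)^{-1}x_n=\bigl(V(A+i)^{-1}\bigr)^*(A-it_n)^{-1}u_n\to0\,,
 \]
 so $(x_n)$ is escaping. Lemma \ref{lem:high} and \eqref{eq:bound} now show that the $A$-bound of $YV$ is at most
 \[
  b_*\tan\bigl(\tfrac12\arctan b_*\bigr)=\sqrt{1+b_*^2}-1\,.
 \]
 This is less than $1$ if $b_*<\sqrt3$. Since (S) holds, Proposition \ref{prop:kappa} gives (I).

 (b). We use the operators $U$ and $\Lambda$ of Section \ref{sec:ex} with $q=2$.

 {\it Step 1. A family of symbols.} For $0<\varepsilon\le1/20$, set
 \[
  h(w):=\frac\varepsilon{1+\varepsilon-w}\,,\qquad\rho:=\frac{2\pi}{3(1+6\varepsilon)}\,,\qquad
  \theta(z):=\frac\pi6-\rho\Bigl(h\Bigl(\frac z2\Bigr)+h\Bigl(\frac1{2z}\Bigr)\Bigr)\,.
 \]
 We have $\Re h>0$ and $\abs h\le1$ for $\abs w\le1$, and $\abs h\le2\varepsilon$ for $\abs w\le1/2$. Consequently, $\theta$ is
 holomorphic near $\Omega$ with $\abs{\Re\theta}<\pi/2$ there, and it takes values in $[0,\pi/6]$ on $\T$. The same bounds show
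 that $\psi(z):=\theta(z)+\theta(2z)$ satisfies
 \begin{equation}\label{eq:psi}
  \abs{\Re\psi}\le\pi/3\quad\text{and}\quad\abs\psi\le\pi\quad\text{on }\T\,.
 \end{equation}
 Finally, $h(1)=1$, so
 \begin{equation}\label{eq:pole}
  \theta(2)\to-\pi/2\quad\text{as}\quad\varepsilon\to0\,.
 \end{equation}

 {\it Step 2. The building blocks.} Let $\Theta:=\theta(U)$. The unitary operator
 \[
  R:=\begin{pmatrix}\cos\Theta&-\sin\Theta\\ \sin\Theta&\cos\Theta\end{pmatrix}
 \]
 and its inverse preserve $\dd\oplus\dd$. By Lemma \ref{lem:model}\,(a) and the addition formulas,
 \[
  B:=R(-\Lambda\oplus\Lambda)R^*=
  \begin{pmatrix}-\cos\psi(U)&-\sin\psi(U)\\-\sin\psi(U)&\cos\psi(U)\end{pmatrix}(\Lambda\oplus\Lambda)\,.
 \]
 This operator is self-adjoint and injective. Its negative spectral subspace is $R\cH_0$, the graph of $X=\tan\Theta$, and
 $\norm X\le1/\sqrt3$. By \eqref{eq:psi}, on $\T$ we have $\Re\cos\psi\ge1/2$ and
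 \[
  \abs{\sin\psi}^2=\sin^2\Re\psi+\sinh^2\Im\psi\le3\bigl(\cos^2\Re\psi+\sinh^2\Im\psi\bigr)=3\abs{\cos\psi}^2\,.
 \]
 Hence, $A$ is self-adjoint with $A_0\le0\le A_1$ by Lemma \ref{lem:model}\,(c), and $\norm{Vx}\le\sqrt3\norm{Ax}$.

 The matrix factor in the formula for $B$ is its own inverse and is bounded uniformly in $\varepsilon$. Together with
 $1/2\le\abs{\cos\psi}\le\cosh\pi$, this shows that $\norm{Ax}$ and $\norm{Bx}$ are both comparable to
 $\norm{(\Lambda\oplus\Lambda)x}$, with constants independent of $\varepsilon$.

 {\it Step 3. The direct sum.} We have $\Lambda X=\tan\theta(2U)\Lambda$ on $\dd$, and the norm of $\tan\theta(2U)$ is at least
 $\abs{\tan\theta(2)}$. By \eqref{eq:pole} and the density of $\Ran(\Lambda)$, for each $n\ge1$ we can therefore choose a block,
 with angular operator $X^{(n)}$, and a vector $f_n\in\dd$ such that
 \[
  \norm{\Lambda f_n}=1\,,\qquad\norm{\Lambda X^{(n)}f_n}\ge n\,.
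 \]
 Replacing $f_n$ by $2^{-k}U^kf_n$ changes neither quantity, so we may also assume that $\norm{f_n}\le1$.

 Take the orthogonal sum of these blocks. By the uniform bounds in Step 2, the sums $A$ and $B$ are self-adjoint on the same
 domain, namely that of $\bigoplus_n(\Lambda\oplus\Lambda)$. They satisfy \eqref{eq:subord} with $\mu=0$, we have $b_*\le\sqrt3$,
 and $\cL$ is the graph of $X=\bigoplus_nX^{(n)}$. The vector $f=\bigoplus_nn^{-1}f_n$ belongs to $\Dom(A_0)$, but
 $Xf\notin\Dom(A_1)$. Thus, (I) fails, and part (a) forces $b_*=\sqrt3$.
\end{proof}

\end{document}
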